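\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Degree Bound on Equations for\\
Non-rigid Matrices and Small Linear Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kumar and Volk \cite{KV21}: for
$\eps<1/25$, some non-zero polynomial of degree at most $n^3$ vanishes on all
$n\times n$ matrices that are the sum of a matrix of rank at most $\eps n$ and
a matrix with at most $\eps n^2$ non-zero entries. Our proof works over every
field, for every $n\ge 2$ and for every $\eps<1/8$.

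The original proof uses the Shpilka--Volkovich generator to parametrize all
sparse matrices by few variables. We do not parametrize them at all. A monomial
that involves more than $s$ variables is already zero at every $s$-sparse
point, so only the remaining monomials need to be cancelled, and there are few
of those.

For $\eps\le 1/20$, a finer count of the same monomials gives a multilinear
equation. This lowers the degree from $n^3$ to $n^2$, which is optimal up to a
constant factor. The argument also gives an equation of degree at most $n^3$
for the matrices that have linear circuits of size at most $n^2/8$.
\end{abstract}

\section{Introduction}

\subsection{Equations for sets of low complexity}

An \emph{equation} for a set $A\subseteq\F^N$ is a non-zero polynomial that
vanishes on all of $A$, and hence on its Zariski closure. When $A$ consists of
the objects of low complexity in some model, an equation certifies a lower bound
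for every point at which it is non-zero. It is therefore natural to ask for the
least degree of an equation, which we denote by $\Delta(A)$. In particular, an
algebraic natural proof against $A$ in the sense of \cite{FSV18,GKSS17} can
exist only if $\Delta(A)$ is polynomial in $N$.

\subsection{Non-rigid matrices}

Call a matrix \emph{$s$-sparse} if it has at most $s$ non-zero entries. Let
$A_{r,s}\subseteq\F^{n\times n}$ be the set of sums of a matrix of rank at most
$r$ and an $s$-sparse matrix. The matrices outside $A_{r,s}$ are called
\emph{$(r,s)$-rigid}. Valiant \cite{Val77} introduced them as a route to lower
bounds for circuits of logarithmic depth.

The first upper bounds on $\Delta(A_{r,s})$, due to Kumar, Lokam, Patankar and
Sarma \cite{KLPS14} and to Gesmundo, Hauenstein, Ikenmeyer and Landsberg
\cite{GHIL16}, were exponential. Kumar and Volk \cite[Theorem~1.1]{KV21}
settled a conjecture from \cite{GHIL16} by proving that
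$\Delta(A_{\eps n,\eps n^2})\le n^3$ when $\eps<1/25$, $|\F|\ge n^2$ and $n$ is
large enough. The purpose of this note is to give a simpler proof of their
theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\F$ be any field, let $n\ge2$ and let $0<\eps<1/8$. There is a non-zero
polynomial $Q\in\F[x_{1,1},\dots,x_{n,n}]$, of degree less than $n$ in each
variable and so of total degree less than $n^3$, such that $Q(M)=0$ for every
matrix $M$ that is not $(\eps n,\eps n^2)$-rigid.
\end{theorem}

The difficulty is that the sparse part has exponentially many possible
supports. Each support has an equation of low degree, but the product of these
equations has exponential degree. The proof in \cite{KV21}, which is the only
earlier one that we know, gets around this in three steps. It constructs, by
Lagrange interpolation, the map of Shpilka and Volkovich \cite{SV15}, whose
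image contains all sparse matrices. It then builds from this map a
``universal'' map in few variables whose image contains all non-rigid matrices.
Finally, it finds an equation for that image by comparing the dimensions of two
spaces of polynomials.

We drop the first two steps. We give the sparse part all of its $n^2$
variables, and ask only that the monomials involving few of them cancel. These
conditions take care of all supports at once, and a crude count shows that there
are fewer conditions than unknowns. No auxiliary lemma, estimate of binomial
coefficients or assumption on the field is needed.

If we do allow one standard binomial estimate, the same argument gives the right
order of magnitude for the degree.

\begin{theorem}\label{thm:multilinear}
Let $\F$ be any field, let $n\ge1$ and let $0<\eps\le1/20$. The matrices that
are not $(\eps n,\eps n^2)$-rigid have a multilinear equation. Moreover, if $\F$
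is infinite then
\[
  \eps n^2<\Delta(A_{\eps n,\eps n^2})\le n^2 .
\]
\end{theorem}

The ingredients are not new. Writing the low rank part as a product $UV$ and
finding the equation by linear algebra are both as in \cite{KV21}. The fact that
sparse points see only the monomials of small support is standard in polynomial
identity testing \cite{SV15,ASS13,FSS14}, where it is used to show that a
polynomial is non-zero; we use it to force vanishing. The count in
Theorem~\ref{thm:multilinear} is close to that of Lokam \cite{Lok06}, who builds
on Shoup and Smolensky \cite{SS96}. He compares products of distinct matrix
entries with monomials in the entries of $U$ and $V$, after fixing the support
of the sparse part. Here one polynomial has to work for all supports.

\subsection{Small linear circuits}

A \emph{linear circuit} is a directed acyclic graph whose edges carry scalars
from $\F$. It has $n$ input nodes, which have no incoming edges and compute
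$X_1,\dots,X_n$, and $n$ designated output nodes. A node that is not an input
computes the linear combination of its in-neighbors given by the edge labels.
The circuit computes the matrix $M$ if its $i$-th output computes
$\sum_j M_{i,j}X_j$ for all $i$, and its \emph{size} is its number of edges.

Kumar and Volk also obtained an equation of degree at most $n^3$ for the
matrices with circuits of size at most $n^2/200$, again over large fields, by
labeling a universal graph with the Shpilka--Volkovich map. That map can be
dropped here as well.

\begin{theorem}\label{thm:circuits}
Let $\F$ be any field and let $n\ge57$. The $n\times n$ matrices that have a
linear circuit of size at most $n^2/8$ have an equation of degree less than
$n^3$.
\end{theorem}

Like the proofs in \cite{KV21}, ours show that an equation exists and do not
give a small circuit for it. Unlike those proofs, ours do not produce universal
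maps in few variables, which have other uses (see, e.g., \cite{Nar26}).

\section{An Equation for Non-Rigid Matrices}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:main}. We rely only on the fact that a
homogeneous linear system with more unknowns than conditions has a non-zero
solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\lfloor\eps n\rfloor$ and $s=\lfloor\eps n^2\rfloor$, and let $U,V,Z$ be
matrices of distinct variables, of dimensions $n\times r$, $r\times n$ and
$n\times n$. Every non-rigid matrix is a value of $UV+Z$ at a point where $Z$ is
$s$-sparse.

Let $Q$ have degree less than $n$ in each variable, and treat its $n^{n^2}$
coefficients as unknowns. Expand $Q(UV+Z)$, and call a monomial \emph{light} if
it involves at most $s$ of the variables of $Z$. All other monomials vanish
whenever $Z$ is $s$-sparse. So it suffices that each light monomial has
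coefficient zero, and this is one homogeneous linear condition on the unknowns
per light monomial.

Each variable occurs in at most $n$ entries of $UV+Z$, with degree one in each,
so all exponents in the expansion are less than $n^2$. A light monomial is
specified by the $2nr$ exponents of the variables of $U$ and $V$, by $s$
positions in $Z$, and by the $s$ exponents (possibly zero) at these positions.
Each of these items takes at most $n^2$ values, so the number of conditions is
at most
\[
  (n^2)^{2nr+2s}\le n^{8\eps n^2}<n^{n^2}.
\]
Hence there is a non-zero solution $Q$.
\end{proof}

\section{An Equation of Optimal Degree}\label{sec:multilinear}

In this section we prove Theorem~\ref{thm:multilinear}, by running the proof
above with a multilinear $Q$. We use the standard bound
\begin{equation}\label{eq:binom}
  \sum_{0\le i\le t}\binom Ni\le\Big(\frac{eN}{t}\Big)^{t}
  \qquad\text{for real } 0<t\le N,
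\end{equation}
which follows from $(t/N)^t\sum_{i\le t}\binom Ni\le(1+t/N)^N\le e^t$.

\begin{proof}[Proof of Theorem~\ref{thm:multilinear}]
Keep the notation of Section~\ref{sec:rigid}, and put $k=n^2/20$ and $m=2nr$, so
that $s\le k$ and $m\le2k$. A multilinear $Q$ has $2^{n^2}=2^{20k}$ unknown
coefficients. The polynomial $Q(UV+Z)$ is multilinear in the variables of $Z$,
and has total degree at most $2n^2$ in the $m$ variables of $U$ and $V$. Since
$2n^2+m\le 42k$, applying \eqref{eq:binom} with $t=k$ and with $t=2k$ bounds the
number of light monomials by
\[
  \Bigg(\sum_{i\le s}\binom{n^2}{i}\Bigg)\binom{2n^2+m}{m}
  \le(20e)^{k}(21e)^{2k}<64^{3k}<2^{20k}.
\]
As before, some non-zero $Q$ gives all light monomials the coefficient zero.
This $Q$ is a multilinear equation, and its degree is at most $n^2$.

For the lower bound, let $\F$ be infinite and let $P$ be a non-zero polynomial
of degree at most $s$. Pick a monomial of $P$, and set to zero all variables
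that do not occur in it. What remains is a non-zero polynomial in at most $s$
variables, so $P$ is non-zero at some $s$-sparse matrix. Such a matrix is not
rigid, and therefore every equation has degree at least $s+1>\eps n^2$.
\end{proof}

\section{An Equation for Matrices with a Small Circuit}\label{sec:circuits}

In this section we prove Theorem~\ref{thm:circuits}. A small circuit is a sparse
labeling of the complete acyclic graph, so the argument of
Section~\ref{sec:rigid} applies with one variable for each edge.

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Put $k=\lfloor n^2/8\rfloor+n$. Let $G$ be the graph on the nodes $1,\dots,n^2$
with an edge from $a$ to $b$ whenever $a<b$ and $b>n$. Its first $n$ nodes are
the inputs and its last $n$ nodes are the outputs. Label the edges, of which
there are fewer than $n^4$, by distinct variables $\mathbf z$. Then $G$ computes
a matrix $P(\mathbf z)$, whose $(i,j)$ entry is the sum, over the paths from
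input $j$ to output $i$, of the product of the labels along the path. No path
repeats an edge, so these entries are multilinear.

Suppose $M$ has a circuit of size at most $n^2/8$. Copy each output to a new
output node along an edge labeled $1$, merge parallel edges by adding their
labels, and delete isolated nodes other than inputs. The result has at most $k$
edges and at most $2k+n\le n^2$ nodes. A topological order, with the inputs
first and the new outputs last, embeds it in $G$. Giving the unused edges of $G$
the label $0$, we get $M=P(\mathbf z_0)$ for a vector $\mathbf z_0$ with at most
$k$ non-zero coordinates.

Again let $Q$ have degree less than $n$ in each variable, with $n^{n^2}$ unknown
coefficients. It suffices to give the coefficient zero to every monomial of
$Q(P(\mathbf z))$ that involves at most $k$ variables, since the others vanish
at $\mathbf z_0$. All exponents in $Q(P(\mathbf z))$ are less than $n^3$, so
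such a monomial is specified by $k$ pairs of a variable and an exponent
(possibly zero). The number of conditions is thus at most
\[
  (n^4\cdot n^3)^k\le n^{7n^2/8+7n}<n^{n^2},
\]
where the last step uses $n>56$. Hence there is a non-zero solution $Q$.
\end{proof}

\begin{remark}
For large $n$, the equation in Theorem~\ref{thm:circuits} cannot be multilinear.
Lupanov \cite{Lup56} showed that every $n\times n$ matrix with entries in
$\{0,1\}$ has a linear circuit of size $O(n^2/\log n)$, and no non-zero
multilinear polynomial vanishes on all of these matrices.
\end{remark}

\begin{thebibliography}{GKSS17}

\bibitem[ASS13]{ASS13}
Manindra Agrawal, Chandan Saha, and Nitin Saxena.
\newblock Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas.
\newblock In {\em STOC 2013}.

\bibitem[FSS14]{FSS14}
Michael~A. Forbes, Ramprasad Saptharishi, and Amir Shpilka.
\newblock Hitting sets for multilinear read-once algebraic branching programs,
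in any order.
\newblock In {\em STOC 2014}. Preprint at arXiv:1309.5668.

\bibitem[FSV18]{FSV18}
Michael~A. Forbes, Amir Shpilka, and Ben~Lee Volk.
\newblock Succinct hitting sets and barriers to proving lower bounds for
algebraic circuits.
\newblock {\em Theory of Computing}, 14(1):1--45, 2018.

\bibitem[GHIL16]{GHIL16}
Fulvio Gesmundo, Jonathan~D. Hauenstein, Christian Ikenmeyer, and J.~M.
Landsberg.
\newblock Complexity of linear circuits and geometry.
\newblock {\em Foundations of Computational Mathematics}, 16(3):599--635, 2016.

\bibitem[GKSS17]{GKSS17}
Joshua~A. Grochow, Mrinal Kumar, Michael~E. Saks, and Shubhangi Saraf.
\newblock Towards an algebraic natural proofs barrier via polynomial identity
testing.
\newblock arXiv:1701.01717, 2017.

\bibitem[KLPS14]{KLPS14}
Abhinav Kumar, Satyanarayana~V. Lokam, Vijay~M. Patankar, and Jayalal Sarma.
\newblock Using elimination theory to construct rigid matrices.
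\newblock {\em Computational Complexity}, 23(4):531--563, 2014.

\bibitem[KV21]{KV21}
Mrinal Kumar and Ben~Lee Volk.
\newblock A polynomial degree bound on equations for non-rigid matrices and
small linear circuits.
\newblock In {\em ITCS 2021}, volume 185 of {\em LIPIcs}, pages 9:1--9:9.
Preprint at arXiv:2003.12938, 2020.

\bibitem[Lok06]{Lok06}
Satyanarayana~V. Lokam.
\newblock Quadratic lower bounds on matrix rigidity.
\newblock In {\em TAMC 2006}, volume 3959 of {\em LNCS}, pages 295--307.

\bibitem[Lup56]{Lup56}
Oleg~B. Lupanov.
\newblock On rectifier and switching-and-rectifier schemes.
\newblock {\em Doklady Akademii Nauk SSSR}, 111:1171--1174, 1956.

\bibitem[Nar26]{Nar26}
Anand~Kumar Narayanan.
\newblock Arithmetic circuit lower bounds from sumset expansion.
\newblock arXiv:2607.15848, 2026.

\bibitem[SS96]{SS96}
Victor Shoup and Roman Smolensky.
\newblock Lower bounds for polynomial evaluation and interpolation problems.
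\newblock {\em Computational Complexity}, 6(4):301--311, 1996.

\bibitem[SV15]{SV15}
Amir Shpilka and Ilya Volkovich.
\newblock Read-once polynomial identity testing.
\newblock {\em Computational Complexity}, 24(3):477--532, 2015.

\bibitem[Val77]{Val77}
Leslie~G. Valiant.
\newblock Graph-theoretic arguments in low-level complexity.
\newblock In {\em MFCS 1977}, volume~53 of {\em LNCS}, pages 162--176.

\end{thebibliography}

\end{document}
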